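\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Conv}{Conv}

\title{An enumeration problem of Bukh and Jeffs: The number of nerves of convex sets in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_d(n)$ be the number of simplicial complexes on $[n]$ that arise as the nerve of $n$ convex sets in $\R^d$. For fixed $d\ge2$, Bukh and Jeffs proved that
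\[
\Big(\frac{3}{d^d}-o(1)\Big)n^d\log n\le\log f_d(n)\le\Big(\frac{2}{(d-1)!}+o(1)\Big)n^d\log n .
\]
These bounds differ by a factor exponential in $d$. We remove this gap by showing that
\[
\log f_d(n)=\Theta\Big(\binom nd\log\frac nd\Big)
\]
for all $d\ge1$ and $n\ge2d$, with absolute implied constants. When $n/d\to\infty$, our two bounds are within a factor $e+o(1)$ of each other.

For the lower bound we construct arbitrarily many polytopes in $\R^d$, every $d-1$ of which meet precisely in their own edge of the common convex hull. For the upper bound we show that a nerve is determined by its faces of size at most $d$ and two integer vectors with small sums.
\end{abstract}

\section{Introduction}
\subsection{Background}
The intersection pattern of nonempty convex sets $C_1,\dots,C_n\subseteq\R^d$ is recorded by their \emph{nerve}, the simplicial complex formed by all $\sigma\subseteq[n]$ with $\bigcap_{i\in\sigma}C_i\ne\emptyset$. A complex of this form is called \emph{$d$-representable}. Many theorems of combinatorial convexity are restrictions on such complexes. \emph{Helly's theorem}~\cite{Helly} says that their minimal non-faces have at most $d+1$ elements. Wegner~\cite{Wegner} showed that they are $d$-collapsible, and Kalai~\cite{Kalai} and Eckhoff~\cite{Eckhoff} found sharp bounds on their face numbers; see the survey~\cite{Tancer}.

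One way to measure the combined strength of all such restrictions is to count the complexes that remain. Write $f_d(n)$ for the number of $d$-representable complexes on the vertex set $[n]$. Then $\log_2f_d(n)$ is the number of bits needed to record how $n$ convex sets in $\R^d$ intersect. In particular, $f_1(n)$ is the number of labeled interval graphs, and Gavoille and Paul~\cite{GP} proved that $\log f_1(n)=(2+o(1))n\log n$. Logarithms without a subscript are natural.

\subsection{The results of Bukh and Jeffs}
Bukh and Jeffs~\cite{BJ} sharpened the estimate for interval graphs and found the growth in $n$ in each fixed dimension.

\begin{theorem}[\cite{BJ}]\label{thm:BJ}
We have $\log f_1(n)=2n\log n+O(n)$. For every fixed $d\ge2$,
\[
\frac{3}{d^d}\,n^d\log n-O_d(n^d)\le\log f_d(n)\le\frac{2}{(d-1)!}\,n^d\log n+O_d(n^d).
\]
\end{theorem}

Their Theorem~2 has $2/d^d$ on the left, and the improvement to $3/d^d$ appears at the end of their Section~2. The ratio of the two constants above has order $\sqrt d\,e^d$. Thus even for $n$ much larger than $d$, the following question was left open.

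\begin{ques}\label{ques:main}
What is the order of magnitude of $\log f_d(n)$ as a function of both $n$ and $d$?
\end{ques}

\subsection{Our contributions}
We answer Question~\ref{ques:main} for all values of the two parameters.

\begin{theorem}\label{thm:main}
For all integers $d\ge1$ and $n\ge2$, with absolute implied constants,
\[
\log f_d(n)=
\begin{cases}
\Theta\big(\binom nd\log\frac nd\big)&\text{if } d\le n/2,\\[3pt]
\Theta\big(\binom n{\lfloor n/2\rfloor}\big)&\text{if } d>n/2.
\end{cases}
\]
Moreover, as $n/d\to\infty$, uniformly in $d\ge2$,
\begin{equation}\label{eq:ratio}
\Big(1-\frac1d\Big)^{d-1}-o(1)\le\frac{\log f_d(n)}{2\binom nd\log\frac nd}\le1+o(1).
\end{equation}
\end{theorem}

For fixed $d$, this places the coefficient of $n^d\log n$ between $2/(e\cdot d!)$ and $2/d!$. So neither bound in Theorem~\ref{thm:BJ} has the correct order in $d$. The upper bound drops by a factor $d$. The lower bound improves for every $d\ge3$, by a factor of order $e^d/\sqrt d$; for $d=2$, the lower bound of~\cite{BJ} is better than ours. We do not determine the exact leading constant.

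The lower bound in Theorem~\ref{thm:main} comes from the following inequality.

\begin{theorem}\label{thm:lower}
For all integers $m\ge d\ge2$ and $v\ge1$,
\[
f_d(m+v)\ge f_1(v)^{\binom m{d-1}}.
\]
\end{theorem}

As in~\cite{BJ}, we place independent interval graphs on many edges of a polytope, and each edge is singled out as the intersection of $d-1$ of the sets. In the construction of Bukh and Jeffs these sets come from $d-1$ separate classes, which wastes all but an exponentially small fraction of the $(d-1)$-tuples. Our main geometric result says that all tuples can be used at once.

\begin{theorem}\label{thm:edges}
For all integers $m\ge d\ge2$, there is a convex polytope in $\R^d$ with pairwise disjoint edges $J_\rho$, indexed by $\rho\in\binom{[m]}{d-1}$, such that the polytopes $A_j:=\Conv\big(\bigcup_{\rho\ni j}J_\rho\big)$ satisfy
\[
\bigcap_{j\in\rho}A_j=J_\rho\qquad\text{for every }\rho\in\binom{[m]}{d-1}.
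\]
\end{theorem}

The upper bound is also valid without any assumption that $n$ is large.

\begin{theorem}\label{thm:upper}
For all integers $d\ge1$ and $n\ge2d$,
\[
f_d(n)\le\Big(\frac{3e^2n^2}{d^2}\Big)^{\binom nd}.
\]
\end{theorem}

Its proof begins with the projection argument of~\cite{BJ}, which replaces the $d$-wise intersections by intervals. Instead of recording how all these intervals overlap, we record only how often each endpoint is responsible for a non-face. The reason that this suffices is analogous to Chow's theorem~\cite{Chow} on threshold functions.

\section{Bent prisms and $f_d(m+v)\ge f_1(v)^{\binom m{d-1}}$}
In this section we prove Theorems~\ref{thm:edges} and~\ref{thm:lower}. Section~\ref{sec:notation} sets up a statement suited to induction on the dimension, and Section~\ref{sec:view} describes the inductive step informally. We carry out that step in Sections~\ref{sec:param}--\ref{sec:pos} and deduce the two theorems in Section~\ref{sec:deduce}.

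\subsection{Notation and some geometric facts}\label{sec:notation}
We write $\binom{[m]}r$ for the family of $r$-element subsets of $[m]=\{1,\dots,m\}$, and $\Conv(X)$ for the convex hull of $X$. For $\rho\subseteq[m]$, put $\rho^+:=\rho\cup\{0\}$. The extra index $0$ will stand for the convex hull of the whole configuration. The following fact is immediate from the definition of a convex combination.

\begin{fact}\label{fact:face}
If an affine function $h$ is nonnegative on $X$, then it is nonnegative on $\Conv(X)$, and its zero set in $\Conv(X)$ is $\Conv(\{\bm x\in X:h(\bm x)=0\})$.
\end{fact}

\begin{defn}\label{def:system}
Let $0\le r\le m$. An \emph{$r$-system} on $[m]$ consists of points $\bm p_\rho\in\R^{r+1}$ and affine functions $h_{\rho,j}\colon\R^{r+1}\to\R$, for $\rho\in\binom{[m]}r$ and $j\in\rho^+$, such that:
\begin{enumerate}
\item[(S1)] $\sum_{j\in\rho^+}h_{\rho,j}$ is identically zero for every $\rho$;
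\item[(S2)] $h_{\rho,j}(\bm p_\rho)=0$ for every $\rho$ and every $j\in\rho^+$;
\item[(S3)] $h_{\rho,j}(\bm p_\sigma)>0$ whenever $\sigma\ne\rho$ and $j\in\rho^+\cap\sigma^+$.
\end{enumerate}
\end{defn}

Condition (S1) leaves a free direction at each point. We use it to replace the points by segments.

\begin{lemma}\label{lem:segments}
If an $r$-system on $[m]$ exists, then there are an $r$-system on $[m]$ and unit vectors $\bm w_\rho$ for which the segments
\[
J_\rho:=\{\bm p_\rho+t\bm w_\rho:0\le t\le m\}
\]
have the following properties:
\begin{enumerate}
\item[\textup{(J1)}] $h_{\rho,j}=0$ on $J_\rho$ for every $\rho$ and every $j\in\rho^+$;
\item[\textup{(J2)}] $h_{\rho,j}>0$ on $J_\sigma$ whenever $\sigma\ne\rho$ and $j\in\rho^+\cap\sigma^+$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:segments}]
By (S2) we can write $h_{\rho,j}(\bm x)=\bm a_{\rho,j}\cdot(\bm x-\bm p_\rho)$. For fixed $\rho$, the $r+1$ vectors $\bm a_{\rho,j}$ sum to zero, so they do not span $\R^{r+1}$. Let $\bm w_\rho$ be a unit vector orthogonal to all of them.

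For $\Lambda>0$, replace each $\bm p_\rho$ by $\Lambda\bm p_\rho$ and each $h_{\rho,j}$ by $\bm x\mapsto\bm a_{\rho,j}\cdot(\bm x-\Lambda\bm p_\rho)$. This is again an $r$-system, and it satisfies (J1). The values in (J2) are
\[
\Lambda\,\bm a_{\rho,j}\cdot(\bm p_\sigma-\bm p_\rho)+t\,\bm a_{\rho,j}\cdot\bm w_\sigma,\qquad 0\le t\le m.
\]
By (S3), all of them are positive once $\Lambda$ is large enough.
\end{proof}

Our main task is to prove the following.

\begin{prop}\label{prop:system}
For all integers $m\ge1$ and $0\le r\le m$, there is an $r$-system on $[m]$.
\end{prop}

\subsection{Geometric viewpoint of the construction}\label{sec:view}
Suppose that we have the segments $J_\rho\subseteq\R^{r+1}$. Form the vertical prism over their convex hull. Each segment becomes a two-dimensional wall $J_\rho\times\R$ of this prism. An $(r+1)$-set consists of its least element $i$ and an $r$-set $\rho$, and we place its point on the wall over $J_\rho$ at height $T^i$, where $T$ is very large. The points on one wall are shifted along $J_\rho$ so that they lie on a strictly convex arc. This arc bends inside the wall and never leaves it.

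The $j$-th convex set is the hull of all points whose index contains $j$. The sets with $j\in\rho$ contain every point of the arc over $J_\rho$, while a set with $i<\min\rho$ meets that wall in just one point. The difficulty is that each $j\in\rho$ is also the least element of other tuples, and so has additional points on unrelated walls. However, those points lie at height $T^j$, far above height $T^i$. An affine function that supports the arc at height $T^i$ is therefore so large at these points that their horizontal position does not matter.

Placing contact points on convex arcs is a known device in the plane; see~\cite{PRY,BJ} and the scalloped polygon of~\cite{CGSWX}. Rapidly growing coordinates appear in the stretched grids of~\cite{BMN}. Evans, Rz\k{a}\.zewski, Saeedi, Shin and Wolff~\cite{ERSSW} constructed arbitrarily many convex polygons in $\R^3$ that pairwise touch at corners, with no requirement that the contact points be in convex position.

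\subsection{Selection of parameters}\label{sec:param}
We prove Proposition~\ref{prop:system} by induction on $r$. For $r=0$, take $\bm p_\emptyset=0\in\R$ and $h_{\emptyset,0}=0$; condition (S3) is vacuous.

Now let $r<m$, and fix an $r$-system together with vectors $\bm w_\rho$ and segments $J_\rho$ as in Lemma~\ref{lem:segments}. Let $U$ be the union of these segments, which is compact. We make three choices, in the following order.

First, choose $B\ge1$ such that
\begin{equation}\label{eq:B}
|i-\bm w_\rho\cdot(\bm x-\bm p_\rho)|\le B-1\qquad\text{for all }i\in[m],\ \rho\in\tbinom{[m]}r,\ \bm x\in U.
\end{equation}
Second, multiply all the functions $h_{\rho,j}$ by one large positive number. This preserves (S1), (J1), (J2) and~\eqref{eq:B}, and by compactness it lets us assume that
\begin{equation}\label{eq:large}
h_{\rho,j}>2(r+1)B\ \text{ on }J_\sigma\qquad\text{whenever }\sigma\ne\rho\text{ and }j\in\rho^+\cap\sigma^+.
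\end{equation}
Third, let $D$ be the maximum of all the $|h_{\rho,j}|$ on $U$, and choose
\begin{equation}\label{eq:T}
T>2(B+D).
\end{equation}

\subsection{Selection of points and functions}\label{sec:points}
Let $\pi\in\binom{[m]}{r+1}$, and write $i:=\min\pi$ and $\rho:=\pi\setminus\{i\}$. Define
\[
\bm q_\pi:=(\bm p_\rho+i\bm w_\rho,\ T^i)\in\R^{r+1}\times\R .
\]
The first component of $\bm q_\pi$ lies in $J_\rho$. The function that supports the arc at $\bm q_\pi$ is
\[
g_\pi(\bm x,y):=i-\bm w_\rho\cdot(\bm x-\bm p_\rho)+\frac12\Big(\frac y{T^i}-1\Big).
\]
For $j\in\pi^+$, define
\[
H_{\pi,j}(\bm x,y):=
\begin{cases}
h_{\rho,j}(\bm x)+g_\pi(\bm x,y)&\text{if }j\in\rho,\\[2pt]
\frac12h_{\rho,0}(\bm x)+g_\pi(\bm x,y)&\text{if }j=0,\\[2pt]
\frac12h_{\rho,0}(\bm x)-(r+1)\,g_\pi(\bm x,y)&\text{if }j=i.
\end{cases}
\]
We shall show that the points $\bm q_\pi$ and the functions $H_{\pi,j}$ form an $(r+1)$-system. In the sum $\sum_{j\in\pi^+}H_{\pi,j}$ the multiples of $g_\pi$ cancel, and what remains is $\sum_{j\in\rho^+}h_{\rho,j}=0$. This gives (S1). Condition (S2) follows from (J1) and $g_\pi(\bm q_\pi)=0$.

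\subsection{Positivity}\label{sec:pos}
It remains to verify (S3).

\begin{lemma}\label{lem:positive}
If $\pi,\pi'\in\binom{[m]}{r+1}$ are distinct and $j\in\pi^+\cap(\pi')^+$, then $H_{\pi,j}(\bm q_{\pi'})>0$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Write $\pi=\{i\}\sqcup\rho$ and $\pi'=\{k\}\sqcup\sigma$, where $i=\min\pi$ and $k=\min\pi'$. Then $\bm q_{\pi'}=(\bm x,T^k)$ with $\bm x\in J_\sigma$. Put $g:=g_\pi(\bm q_{\pi'})$.

\begin{claim}\label{claim:g}
The following hold.
\begin{enumerate}
\item[\textup{(1)}] If $k>i$, then $g>D$.
\item[\textup{(2)}] If $k\le i$, then $|g|\le B$.
\item[\textup{(3)}] If $k<i$ and $\sigma=\rho$, then $g>0$.
\end{enumerate}
\end{claim}
\begin{poc}
By~\eqref{eq:B}, the number $g$ differs from $(T^{k-i}-1)/2$ by at most $B-1$. If $k>i$, then $g\ge(T-1)/2-(B-1)>D$ by~\eqref{eq:T}. If $k\le i$, then $|T^{k-i}-1|\le1$, which gives (2). In case (3) we have $\bm x=\bm p_\rho+k\bm w_\rho$, so $g=i-k+(T^{k-i}-1)/2>1/2$.
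\end{poc}

Suppose first that $j=i$. Since $i\in\pi'$, we have $k\le i$. Also $\sigma\ne\rho$, because otherwise $\pi'$ would contain $\{i\}\cup\rho=\pi$. By~\eqref{eq:large} for the index $0$ and Claim~\ref{claim:g}(2),
\[
H_{\pi,i}(\bm q_{\pi'})=\tfrac12h_{\rho,0}(\bm x)-(r+1)g>(r+1)B-(r+1)B=0.
\]

Now suppose that $j\in\rho^+$. Then $H_{\pi,j}(\bm q_{\pi'})=\theta h_{\rho,j}(\bm x)+g$ with $\theta\in\{\frac12,1\}$, and there are three cases.
\begin{itemize}
\item If $k>i$, then $\theta h_{\rho,j}(\bm x)\ge-D$, while $g>D$ by Claim~\ref{claim:g}(1).
\item If $k\le i$ and $\sigma\ne\rho$, then $j\ne k$, since either $j=0$ or $j>i$. Hence $j\in\sigma^+$. Now~\eqref{eq:large} gives $\theta h_{\rho,j}(\bm x)>B$, while $g\ge-B$ by Claim~\ref{claim:g}(2).
\item If $k\le i$ and $\sigma=\rho$, then $k<i$ because $\pi'\ne\pi$. Here $h_{\rho,j}(\bm x)=0$ by (J1), while $g>0$ by Claim~\ref{claim:g}(3).
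\end{itemize}
In each case $H_{\pi,j}(\bm q_{\pi'})>0$.
\end{proof}

The induction is complete, and Proposition~\ref{prop:system} follows.

\subsection{Interval graphs on the edges: Proofs of Theorems~\ref{thm:edges} and~\ref{thm:lower}}\label{sec:deduce}
\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Apply Proposition~\ref{prop:system} and Lemma~\ref{lem:segments} with $r=d-1$. Let $Z\subseteq\R^d$ be the convex hull of the resulting segments. The function $h_{\rho,0}$ vanishes on $J_\rho$ and is positive on every other segment. So the segments are pairwise disjoint, and by Fact~\ref{fact:face} the function $h_{\rho,0}$ is nonnegative on $Z$ with zero set $J_\rho$. Thus $J_\rho$ is an edge of $Z$.

Clearly $J_\rho\subseteq\bigcap_{j\in\rho}A_j$. Conversely, let $\bm x$ lie in this intersection. For $j\in\rho$, properties (J1) and (J2) show that $h_{\rho,j}\ge0$ on $A_j$, so $h_{\rho,j}(\bm x)\ge0$. Since $\bm x\in Z$, also $h_{\rho,0}(\bm x)\ge0$. These $d$ numbers sum to zero by (S1). Hence $h_{\rho,0}(\bm x)=0$, and $\bm x\in J_\rho$.
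\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Keep the notation of the previous proof, and let $V:=\{m+1,\dots,m+v\}$. For each $\rho\in\binom{[m]}{d-1}$, choose an arbitrary interval graph $G_\rho$ on $V$. Represent it by nonempty closed intervals $I_{\rho,u}\subseteq J_\rho$, $u\in V$. For $u\in V$, put
\[
A_u:=\Conv\Big(\bigcup_\rho I_{\rho,u}\Big).
\]
Fact~\ref{fact:face}, applied to $h_{\rho,0}$, gives $A_u\cap J_\rho=I_{\rho,u}$. Therefore, for distinct $u,u'\in V$,
\[
A_u\cap A_{u'}\cap\bigcap_{j\in\rho}A_j=I_{\rho,u}\cap I_{\rho,u'} .
\]
So $\rho\cup\{u,u'\}$ is a face of the nerve of $A_1,\dots,A_{m+v}$ if and only if $uu'$ is an edge of $G_\rho$. The nerve determines every $G_\rho$, and the $f_1(v)^{\binom m{d-1}}$ choices give distinct nerves.
\end{proof}

\section{Upper bound for $f_d(n)$ via extreme endpoints}
In this section we prove Theorem~\ref{thm:upper}. We count the possibilities for the faces of size at most $d$ without using convexity, and then encode the remaining faces by two integer vectors.

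\subsection{Tools and auxiliary results}
We use Helly's theorem in its finite form: if every at most $k+1$ members of a finite family of convex sets in $\R^k$ have a common point, then so does the whole family.

A \emph{symmetric chain} in $2^{[n]}$ is a chain of sets that has one member of each size $a,a+1,\dots,n-a$, for some $a\le n/2$.

\begin{lemma}[\cite{Hansel}]\label{lem:Hansel}
There is a partition of $2^{[n]}$ into symmetric chains with the following property. If $X\subset Y\subset Z$ are consecutive members of a chain, then the set $X\cup(Z\setminus Y)$ belongs to a shorter chain.
\end{lemma}

Hansel used this to count monotone Boolean functions. We need the same argument with a bound on the size of the faces.

\begin{lemma}\label{lem:skeleton}
There are at most $3^{\binom n{\lfloor n/2\rfloor}}$ simplicial complexes on $[n]$. If $d\le n/2$, then at most $3^{\binom nd}$ of them have no face of size greater than $d$.
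\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
Reveal a complex on the chains of Lemma~\ref{lem:Hansel}, shorter chains first. Its faces in a chain $X_1\subset\dots\subset X_t$ are $X_1,\dots,X_s$ for some $0\le s\le t$. For each $2\le i\le t-1$, we already know whether $X_{i-1}\cup(X_{i+1}\setminus X_i)$ is a face. If it is, then $s\ge i-1$, and if it is not, then $s\le i$. Two values $s_1$ and $s_2\ge s_1+3$ cannot both satisfy the condition for $i=s_1+2$. So each chain has at most three possibilities.

There are $\binom n{\lfloor n/2\rfloor}$ chains in all, which proves the first statement. For the second, only chains containing a set of size at most $d$ can contain a face. As $d\le n/2$, each of them contains a set of size exactly $d$, so there are $\binom nd$ of them.
\end{proof}

\subsection{Counting extreme endpoints: Proof of Theorem~\ref{thm:upper}}
For each $d$-representable complex $\Delta$ on $[n]$, fix convex sets $C_1,\dots,C_n\subseteq\R^d$ with nerve $\Delta$. We may take them to be polytopes: choose a point in every nonempty intersection, and shrink each set to the convex hull of the chosen points it contains.

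Let $\mathcal S$ be the family of faces of size $d$. Let $\mathcal T$ be the family of $(d+1)$-subsets of $[n]$ all of whose $d$-subsets lie in $\mathcal S$, and let $\mathcal X:=\mathcal T\setminus\Delta$. For $\sigma\in\mathcal S$, let $[L_\sigma,R_\sigma]$ be the projection of $\bigcap_{i\in\sigma}C_i$ onto the first coordinate. For $\tau\in\mathcal T$, put
\[
F(\tau):=\max_{\sigma\in\binom\tau d}L_\sigma-\min_{\sigma\in\binom\tau d}R_\sigma .
\]
The following observation is due to Bukh and Jeffs~\cite{BJ}.

\begin{claim}\label{claim:slice}
A set $\tau\in\mathcal T$ is a face of $\Delta$ if and only if $F(\tau)\le0$.
\end{claim}
\begin{poc}
The inequality $F(\tau)\le0$ says that the intervals $[L_\sigma,R_\sigma]$ with $\sigma\in\binom\tau d$ have a common point. This certainly holds if $\tau$ is a face. Conversely, let $t$ be a common point. Then every $d$ of the sets $C_i$, $i\in\tau$, meet in the hyperplane $\{x_1=t\}$. This hyperplane has dimension $d-1$, so all $d+1$ sets meet in it by Helly's theorem.
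\end{poc}

Decrease all the $L_\sigma$ by the same sufficiently small positive number, and update $F$ accordingly. Then
\begin{equation}\label{eq:sign}
F>0\text{ on }\mathcal X\qquad\text{and}\qquad F<0\text{ on }\mathcal T\setminus\mathcal X.
\end{equation}
For each $\tau\in\mathcal X$, choose $\lambda(\tau),\mu(\tau)\in\binom\tau d$ with $F(\tau)=L_{\lambda(\tau)}-R_{\mu(\tau)}$. For $\sigma\in\binom{[n]}d$, define
\[
a_\sigma:=|\{\tau\in\mathcal X:\lambda(\tau)=\sigma\}|,\qquad b_\sigma:=|\{\tau\in\mathcal X:\mu(\tau)=\sigma\}| .
\]

\begin{claim}\label{claim:decode}
The complex $\Delta$ is determined by its faces of size at most $d$ and the vectors $(a_\sigma)$ and $(b_\sigma)$.
\end{claim}
\begin{poc}
Let $\Delta'$ be a $d$-representable complex with the same data. It has the same families $\mathcal S$ and $\mathcal T$. Let $\mathcal X'$, $\lambda'$ and $\mu'$ be the objects defined for $\Delta'$, while $L$, $R$ and $F$ continue to refer to $\Delta$. Since the two vectors agree,
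\[
\sum_{\tau\in\mathcal X}F(\tau)=\sum_{\sigma\in\mathcal S}(a_\sigma L_\sigma-b_\sigma R_\sigma)
=\sum_{\tau\in\mathcal X'}\big(L_{\lambda'(\tau)}-R_{\mu'(\tau)}\big)\le\sum_{\tau\in\mathcal X'}F(\tau).
\]
By~\eqref{eq:sign}, $\mathcal X$ is the unique subfamily of $\mathcal T$ that maximizes the sum of $F$. Hence $\mathcal X'=\mathcal X$, and the two complexes have the same faces of size $d+1$. Helly's theorem now gives $\Delta'=\Delta$.
\end{poc}

Put $N:=\binom nd$ and $M:=\binom n{d+1}$. Each of the two vectors has $N$ nonnegative integer entries with sum $|\mathcal X|\le M$. The number of such vectors is
\[
\binom{M+N}N\le\Big(\frac{e(M+N)}N\Big)^N=\Big(\frac{e(n+1)}{d+1}\Big)^N\le\Big(\frac{en}d\Big)^N .
\]
By Lemma~\ref{lem:skeleton} and Claim~\ref{claim:decode}, we get $f_d(n)\le3^N(en/d)^{2N}$. This proves Theorem~\ref{thm:upper}.

\section{Comparing the two bounds: Proof of Theorem~\ref{thm:main}}
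Suppose first that $d\le n/2$. Put $x:=n/d\ge2$ and $v:=\lfloor x\rfloor$. Theorem~\ref{thm:upper} gives
\[
\log f_d(n)\le\binom nd(2\log x+4),
\]
which implies the upper bound of the required order and the upper bound in~\eqref{eq:ratio}.

For the lower bounds, Theorem~\ref{thm:BJ} shows that $x^{-1}\log f_1(v)=(2+o(1))\log x$ as $x\to\infty$. Also $f_1(v)\ge2$, since $v\ge2$. Hence there is an absolute constant $c>0$ with
\begin{equation}\label{eq:f1}
x^{-1}\log f_1(v)\ge c\log x\qquad\text{for all }x\ge2.
\end{equation}
This settles the case $d=1$. Let $d\ge2$, so that $m:=n-v\ge n/2\ge d$. Since $v-1\le(n-d)/d$,
\[
\frac{\binom{n-v}{d-1}}{\binom{n-1}{d-1}}=\prod_{t=1}^{d-1}\Big(1-\frac{v-1}{n-t}\Big)\ge\Big(1-\frac1d\Big)^{d-1}.
\]
Using $\binom{n-1}{d-1}=x^{-1}\binom nd$ and Theorem~\ref{thm:lower}, we obtain
\[
\log f_d(n)\ge\binom{n-v}{d-1}\log f_1(v)\ge\Big(1-\frac1d\Big)^{d-1}\binom nd\cdot\frac{\log f_1(v)}x .
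\]
Letting $x\to\infty$ gives the lower bound in~\eqref{eq:ratio}. Since $(1-1/d)^{d-1}>1/e$, inequality~\eqref{eq:f1} also gives $\log f_d(n)\ge(c/e)\binom nd\log x$ for all $x\ge2$.

Finally, let $d>n/2$. Convex sets in a smaller dimension can be placed in $\R^d$, so $f_d(n)\ge f_{\lfloor n/2\rfloor}(n)$, and the lower bound follows from the case already proved. The upper bound is the first statement of Lemma~\ref{lem:skeleton}. This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}
We have determined $\log f_d(n)$ up to an absolute constant factor for every $n$ and $d$. The count also shows that the dimension in Theorem~\ref{thm:edges} cannot be lowered when $m$ is large. Indeed, such a configuration in $\R^{d-1}$ would give $f_{d-1}(2m)\ge f_1(m)^{\binom m{d-1}}$ by the proof of Theorem~\ref{thm:lower}, and this contradicts Theorem~\ref{thm:upper}.

Bukh and Jeffs~\cite{BJ} also raised the problem of counting the skeleta of $d$-representable complexes. Our construction shows that the factor $\log(n/d)$ is due entirely to the faces of size $d+1$. Let $d\ge2$, $n\ge2d$ and $v=\lfloor n/d\rfloor$. In the proof of Theorem~\ref{thm:lower}, let each $I_{\rho,u}$ be either $J_\rho$ or empty. To keep $A_u$ nonempty, add to its generators a point of $Z$ that lies on none of the $J_\rho$. Then each set $\rho\cup\{u\}$ can be made a face or a non-face independently. This gives $2^{v\binom{n-v}{d-1}}$ different families of faces of size at most $d$. Together with Lemma~\ref{lem:skeleton}, it follows that the number of these families is $2^{\Theta(\binom nd)}$, again with absolute constants.

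The exact leading constant is not settled here. The lower bound in~\eqref{eq:ratio} is not sharp for $d=2$, where it equals $1/2$ and the planar construction of~\cite{BJ} gives $3/4$. We do not know whether a gain of this kind survives in high dimensions.

\begin{ques}
Is it true that
\[
\lim_{d\to\infty}\ \limsup_{n\to\infty}\ \frac{\log f_d(n)}{2\binom nd\log n}=\frac1e\ ?
\]
\end{ques}

\end{document}
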